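\documentclass{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\colen}{colen}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\newcommand{\sEnd}{\underline{\End}}
\newcommand{\sHom}{\underline{\Hom}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\m}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\cO}{\mathcal O}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}{Conjecture}
\newtheorem*{theoremIntro}{Theorem}
\numberwithin{equation}{section}

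\title{The surfaces and the symmetries that force the parity conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Z$ be a zero-dimensional subscheme of length $d$ of a smooth complex threefold $X$. The parity conjecture of Okounkov and Pandharipande predicts that the tangent space to $\Hilb^dX$ at $[Z]$ has dimension congruent to $d$ modulo $2$. Giovenzana, Giovenzana, Graffeo and Lella disproved it for $d\geqslant12$. We classify the surfaces $Y\subset X$ that contain a counterexample, and the reductive subgroups of $\GL_3$ that preserve one. As an application we find all counterexamples of length at most $12$. The main tool is a formula for the parity in terms of a maximal Cohen--Macaulay module on a surface containing $Z$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth quasi-projective complex threefold, and let $\Hilb^dX$ be the Hilbert scheme of its zero-dimensional subschemes of length $d$. The corresponding schemes for a smooth surface are smooth \cite{Fog}, but $\Hilb^dX$ is singular for $d\geqslant4$ and reducible for $d\geqslant78$ \cite{Iar}. Its singularities are nevertheless special, because it is locally the critical locus of a function, see \cite{BBS}. In connection with Donaldson--Thomas theory, Okounkov and Pandharipande proposed the following constraint on them.

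\begin{conjecture}[Parity conjecture \cite{Pan}]\label{conj}
Every $[Z]\in\Hilb^dX$ satisfies $\dim\mathsf T_{[Z]}\Hilb^dX\equiv d\pmod2$.
\end{conjecture}

This holds for monomial ideals \cite{MNOP}. Ramkumar and Sammartano proved it for homogeneous ideals, and more generally for gradings by a torsion-free group in which $\deg(xyz)$ is not divisible by $2$ \cite{RS}. Giovenzana, Giovenzana, Graffeo and Lella \cite{GGGL} then showed that it is false for every $d\geqslant12$, by adding reduced points to the fat point with ideal
\begin{equation}\label{eq:I1}
I_1=\big((x)+(y,z)^2\big)^2+(xy-z^3).
\end{equation}
More counterexamples are given in \cite{GGGL2,JKS}, and Jiang \cite{Jia} obtained infinite families by pulling back $I_1$ along monomial maps.

In this paper we determine exactly where counterexamples occur, in two senses. The first concerns the surfaces that contain them. By a surface we mean any nonzero effective divisor. Recall that $A_\infty$ and $D_\infty$ are the singularities $xy=0$ and $x^2+y^2z=0$, and that $\widetilde E_6$ is the cone over a smooth plane cubic.

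\begin{theoremIntro}[Theorem \ref{thm:surfaces}]
The parity conjecture holds for all zero-dimensional subschemes of a surface $Y\subset X$ if and only if every singular point of $Y$ is of one of the types
\begin{equation}\label{eq:list}
A_{2m-1}\ (m\geqslant1),\quad D_n\ (n\geqslant4),\quad E_6,\quad E_7,\quad E_8,\quad A_\infty,\quad D_\infty,\quad\widetilde E_6.
\end{equation}
Every other surface contains counterexamples of all sufficiently large lengths.
\end{theoremIntro}

For instance, the conjecture holds for all subschemes, homogeneous or not, of $xy=z^4$ and of $x^3+y^3+z^3=0$. It fails on $xy=z^5$ and on $x^3+y^3+xyz+z^4=0$. The last surface contains the new counterexample of length $17$ with ideal
\[
(xyz,\ x^3,\ y^3,\ z^4,\ x^2z^2,\ y^2z^2,\ x^2y+xz^3,\ xy^2-yz^3).
\]
On the singularities $A_{2m}$ we decide the conjecture for each subscheme (Proposition \ref{prop:A}).

The second classification concerns symmetries. It gives the optimal form of the results of \cite{MNOP,RS}.

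\begin{theoremIntro}[Theorem \ref{thm:groups}]
Let $G\subset\GL_3(\C)$ be a reductive subgroup, possibly finite, with identity component $G^0$. The parity conjecture fails for some $G$-stable fat point at the origin of $\mathbb A^3$ if and only if the following three conditions hold:
\begin{enumerate}
\item[(a)] the determinant is the square of a character of $G$;
\item[(b)] $G^0$ is a torus;
\item[(c)] if $\dim G^0=2$, then $G^0$ has no non-constant invariant polynomial.
\end{enumerate}
\end{theoremIntro}

We also show that counterexamples supported at one point exist in every length $d\geqslant12$ (Corollary \ref{cor:examples}). Finally, the counterexamples of length at most $12$ are exactly the fat points given by \eqref{eq:I1} in suitable coordinates (Theorem \ref{thm:twelve}). Thus the locus found in \cite{GGGL} is complete, which was left open there. No proof below relies on a computer.

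\subsection*{Plan of the paper}
Section \ref{sec:prelim} collects facts on tangent spaces and Cohen--Macaulay modules. The two classifications are proved in Section \ref{sec:main}, and Section \ref{sec:twelve} treats length $12$. Two short computations are placed in Appendix \ref{app}.

\section{Preliminaries}\label{sec:prelim}

Let $R=\C[[x,y,z]]$, with maximal ideal $\m$. For an ideal $I$ of finite colength we write $A=R/I$ and
\[
T(I)=\Hom_R(I,A),\qquad\delta(I)=\dim T(I)-\colen I\in\Z/2.
\]
The space $\mathsf T_{[Z]}\Hilb^dX$ is the direct sum of the spaces $T(I)$ attached to the points of $Z$. Hence $Z$ violates Conjecture \ref{conj} exactly when an odd number of its local ideals have $\delta=1$. We call an ideal with $\delta=1$ a \emph{counterexample}. The group $\GL_3$ acts on $R$ through $\langle x,y,z\rangle$. We denote by $R^{(a,b,c)}_{\geqslant k}$ the ideal generated by the monomials of weight at least $k$, where $x,y,z$ have weights $a,b,c$.

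Let $W=\langle x,y,z\rangle^*$. The Yoneda algebra $\Ext^\bullet_R(A,A)$ is the cohomology of the Koszul complex $K^\bullet=\End_\C(A)\otimes\bigwedge^\bullet W$. Its differential is the graded commutator with the element $\Theta\in K^1$ given by multiplication by $x,y,z$. We have $\Ext^0=A$ and $\Ext^1=T(I)$. The matrix trace $\tr\colon K^3\to\bigwedge^3W$ induces perfect pairings
\begin{equation}\label{eq:serre}
\Ext^i_R(A,A)\times\Ext^{3-i}_R(A,A)\to\textstyle\bigwedge^3W,\qquad\text{with }\tr(ab)=\tr(ba).
\end{equation}
The first two parts of the next lemma are variants of the pairing of complementary weights used in \cite{MNOP,RS}. The third is the base change argument of \cite[Proposition 6.1]{Jia}.

\begin{lemma}\label{lem:basic}
Let $I\subset R$ have finite colength.
\begin{enumerate}
\item If $I$ is stable under a closed subgroup of $\GL_3$ on which $\det$ is not the square of a character, then $\delta(I)=0$. This applies to ideals stable under a linear involution of determinant $-1$, and so to monomial and to homogeneous ideals.
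\item Let $I$ and $I'$ be homogeneous, with the same Hilbert function, for a $\Z^k$-grading with $\deg(xyz)=2s$. Then $\delta(I)-\delta(I')\equiv\dim T(I)_{-s}-\dim T(I')_{-s}$.
\item Let $f_1,f_2,f_3\in\m$ be a regular sequence of colength $n$. If $I'$ is generated by the image of $I$ under $(x,y,z)\mapsto(f_1,f_2,f_3)$, then $\delta(I')=n\,\delta(I)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The form $\tr([\Theta,\xi]\eta)=\tr(\Theta\xi\eta+\Theta\eta\xi)$ on $K^1$ is symmetric, and its rank $\rho$ is the rank of $K^1\to K^2$. With $d=\colen I$ we get $\dim T(I)=3d^2-\rho-(d^2-d)$, so $\delta(I)\equiv\rho$.

(1) If $Q$ is the quotient of $K^1$ by the radical of the form, then $(\det Q)^{\otimes2}\cong(\bigwedge^3W)^{\otimes\rho}$ equivariantly. For odd $\rho$ this makes $\det$ a square.

(2) The form pairs $K^1_j$ with $K^1_{-2s-j}$, so $\rho$ has the parity of its rank $\rho'$ on $K^1_{-s}$. Moreover $\dim T(I)_{-s}+\rho'=\dim K^1_{-s}-\dim K^0_{-s}+\dim A_{-s}$ depends only on the Hilbert function.

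(3) The map is finite and free of rank $n$, so it multiplies both $\dim A$ and $\dim T(I)$ by $n$.
\end{proof}

Now let $F\in\m^2$ define an isolated singularity. Then $S=R/(F)$ is a normal Gorenstein domain, and we denote its punctured spectrum by $U$. A maximal Cohen--Macaulay (MCM) $S$-module $M$ is a vector bundle on $U$, and $\det M$ denotes its determinant on $U$. We write $\sHom$ and $\sEnd$ for morphisms modulo those that factor through a free module, and $\Omega$ for the syzygy functor. The stable category of MCM modules is the homotopy category of matrix factorisations of $F$, and $\Omega^2\cong\mathrm{id}$ on it \cite{Eis}.

If $F\in I$, put $\bar I=I/(F)$. By \cite{AB} there is an exact sequence
\begin{equation}\label{eq:approx}
0\to S^{r-1}\to M\to\bar I\to0
\end{equation}
with $M$ MCM. We call any such $M$ an \emph{approximation} of $I$. Its determinant is trivial, and $\Omega M\cong\Omega\bar I$ up to free summands.

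For $g\in R$ let $S_g=R[\epsilon]/(F+\epsilon g)$, where $\epsilon^2=0$. A \emph{lift} of $M$ to $S_g$ is an $S_g$-module, flat over $\C[\epsilon]$, together with an identification of its reduction with $M$. Lifts are given by first order deformations of the matrix factorisation. If they exist, they form a torsor under $\Ext^1_S(M,M)$. Changing a lift by $\eta$ changes its determinant by $\tr\eta\in H^1(U,\cO_U)$. Hence
\begin{equation}\label{eq:diag}
\text{a lift of }\textstyle\bigoplus M_j\text{ has the same determinant as a direct sum of lifts of the }M_j,
\end{equation}
namely of those given by the diagonal blocks of its matrices. For $M$ with trivial determinant we define
\[
\fa(M)=\operatorname{Ann}_R\sEnd(M),\qquad
\fb(M)=\{g\in R\mid M\text{ has a lift to }S_g\text{ with trivial determinant}\}.
\]

\begin{lemma}\label{lem:double}
We have $\fa(M\oplus M)=\fa(M)$ and $\fb(M\oplus M)=\fb(M)$.
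\end{lemma}

\begin{proof}
Only the inclusion $\fb(M\oplus M)\subset\fb(M)$ needs proof. For $g\in\fb(M\oplus M)$, \eqref{eq:diag} gives two lifts of $M$ whose determinants are opposite elements of $H^1(U,\cO_U)$. Their midpoint has trivial determinant.
\end{proof}

\begin{lemma}\label{lem:duval}
Let $S$ be a Du Val singularity, and let $M,N$ be MCM modules. Then
\[
\dim\sHom(M,N)=\dim\sHom(N,M)=\dim\Ext^1_S(M,N).
\]
If $S$ is not of type $A_{2m}$ and $\det M$ is trivial, then $\dim\sEnd(M)$ is even.
\end{lemma}

\begin{proof}
Let $C$ be the Cartan matrix. By \cite{AV}, the non-free indecomposable MCM modules $M_i$ correspond, through their first Chern classes, to the exceptional curves of the minimal resolution. Moreover $\bigoplus M_i^{a_i}$ has trivial determinant if and only if $a=Cv$ for an integral vector $v$. By \cite{Aus}, the Auslander--Reiten triangles are $M_i\to\bigoplus_{j\sim i}M_j\to M_i\to\Omega M_i$, where $\sim$ is adjacency in the Dynkin diagram. The functor $\Omega$ induces an automorphism of the diagram, whose permutation matrix $\Pi$ satisfies $\Pi^2=1$.

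Let $H_{ki}=\dim\sHom(M_k,M_i)$, and apply $\sHom(M_k,-)$ to the triangles. The map induced by $M_i\to\Omega M_i$ has rank $1$ if $k=i$, and rank $0$ otherwise. The long exact sequence therefore gives $HC=1+\Pi$. So $H=(1+\Pi)C^{-1}$ is symmetric and $H\Pi=H$, which is the first claim.

For $a=Cv$ we get $\dim\sEnd(M)=v^tC(1+\Pi)v$. The matrix $C(1+\Pi)$ is symmetric. Its diagonal is even unless $\Pi$ exchanges two adjacent vertices, which can happen only in type $A_{2m}$.
\end{proof}

We shall also use a theorem of Kahn \cite{Kah}; see \cite[Section 1]{DGK} for the complete local setting. Let $S$ be minimally elliptic, with minimal resolution $\pi$ and fundamental cycle $E$. Then the bundle $(\pi^*M)^{\vee\vee}|_E$ determines the MCM module $M$ up to isomorphism. For $\widetilde E_6$, the map $\pi$ is the blow-up of the vertex and $E$ is the cubic.

\section{Main results}\label{sec:main}

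\subsection{Surfaces}

\begin{theorem}\label{thm:surfaces}
A nonzero $F\in\m$ belongs to no counterexample if and only if the germ $F=0$ is smooth or of one of the types \eqref{eq:list}.
\end{theorem}

The statement in the introduction follows by adding reduced points of $Y$. The proof rests on the following formula.

\begin{proposition}\label{prop:formula}
Let $F\in I$ define an isolated singularity, and let $M$ be an approximation of $I$. Then $\fb(M)\subset\fa(M)$ are ideals containing the partial derivatives of $F$, and
\[
\delta(I)\equiv\dim\sEnd(M)+\dim\fa(M)/\fb(M)\pmod2.
\]
\end{proposition}

\begin{proof}
Write $\fa=\fa(M)$ and $\fb=\fb(M)$. We first show that
\begin{equation}\label{eq:b}
\fb=\{g\in R\mid g\bmod I=\xi(F)\text{ for some }\xi\in T(I)\}.
\end{equation}
The right-hand side is an ideal containing $I$ and the partial derivatives of $F$. It consists of the $g$ for which $A$ lifts to a $\C[\epsilon]$-flat quotient of $S_g$.

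Suppose that such a quotient exists. Its ideal is a flat lift of $\bar I$. The obstruction to lifting the extension \eqref{eq:approx} lies in $\Ext^2_S(\bar I,S)^{r-1}=\Ext^3_S(A,S)^{r-1}=0$. The middle term of a lifted extension is a lift of $M$ with trivial determinant.

Conversely, let $M'$ be a lift with trivial determinant, and lift $S^{r-1}\to M$ to $S_g^{r-1}\to M'$. The cokernel $Q$ is a flat lift of $\bar I$, and on $U$ it is the trivial line bundle $\det M'$. Since $S_g$ has depth $2$, a trivialisation gives a map $Q\to S_g$. Its reduction is a unit times the inclusion $\bar I\subset S$, so its cokernel is a flat lift of $A$. This proves \eqref{eq:b}.

Now let $(P_\bullet,\partial)$ be the minimal free resolution of $A$ over $R$. It has length $3$, so it is a commutative differential graded algebra \cite{BE}. Choose $e\in P_1$ with $\partial e=F$, and let $h$ be multiplication by $e$. Then $\partial h+h\partial=F$ and $h^2=0$. Thus $(P_\bullet,\partial+h)$ is a matrix factorisation of $F$. By \cite[Section 7]{Eis} it represents the second syzygy of $A$ over $S$, which is $\Omega M$ up to free summands. Hence $\sEnd(M)$ is the even cohomology of $\End_R(P_\bullet)$ for the differential $[\partial,-]+[h,-]$.

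The spectral sequence of this $2$-periodic double complex has first page $\Ext^\bullet_R(A,A)$. The differential $d_1$ is induced by $[h,-]$, so it is a derivation of degree $-1$. The only further differential is $d_2$, which goes from degree $3$ to degree $0$. Therefore $\sEnd(M)$ has two graded pieces $E^0_\infty$ and $E^2_\infty$.

The piece $E_\infty^0$ is the submodule generated by the identity, so it is $R/\fa$. For $\xi\in\Ext^1=T(I)$ we have $d_1\xi=\xi(F)$. By \eqref{eq:b}, the image of $d_1\colon\Ext^1\to\Ext^0$ is $\fb/I$. In particular $\fb\subset\fa$.

The piece $E^2_\infty$ is the cohomology of $\Ext^3\to\Ext^2\to\Ext^1$. As $\Ext^4=0$, the Leibniz rule gives
\[
d_1(a)\,b+(-1)^ia\,d_1(b)=0\qquad\text{for }a\in\Ext^i,\ b\in\Ext^{4-i}.
\]
Combine this with \eqref{eq:serre}. The case $i=1$ shows that $\Ext^3\to\Ext^2$ is dual to $\Ext^1\to\Ext^0$, so it has rank $\dim\fb/I$. The case $i=2$ shows that $\Ext^2\to\Ext^1$ is skew-symmetric, so it has even rank. Since $\dim\Ext^2=\dim T(I)$, we obtain
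\[
\dim\sEnd(M)\equiv\dim R/\fa+\dim T(I)+\dim\fb/I\equiv\delta(I)+\dim\fa/\fb.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:good}
If $F\in I$ and the germ $F=0$ is smooth or of one of the types \eqref{eq:list}, then $\delta(I)=0$.
\end{proposition}

\begin{proof}
In the smooth case we may take $F=x$, and then $I$ is stable under $x\mapsto-x$. If $F$ is $xy$ or $x^2+y^2z$, then $I$ contains $F+z^{2N}$ for large $N$, which is of type $A_{2N-1}$ or $D_{2N+1}$. So it remains to treat the isolated singularities. Let $M$ be an approximation of $I$.

\emph{Du Val singularities.} The normal forms of $A_{2m-1},D_n,E_6,E_7,E_8$ are homogeneous for the weights
\[
(m,m,1),\quad(n-1,n-2,2),\quad(6,4,3),\quad(9,6,4),\quad(15,10,6).
\]
Each triple has odd sum, so $-1\in\C^*$ acts as an involution $\sigma$ of determinant $-1$. As $\C^*$ is connected, $\sigma$ preserves every exceptional curve. Hence $\sigma^*M\cong M$.

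Choose a system of parameters $p_-,p_+$ of $S$ with $\sigma p_\pm=\pm p_\pm$, and put $f=p_-^N+p_+^N$ with $N$ odd and large. Then $f\in\bar I$, and $f,\sigma f$ is a regular sequence. The ideal $\bar I'=(\sigma f)\bar I+f\,\sigma(\bar I)$, a liaison addition in the sense of \cite{Sch}, is $\sigma$-stable and has finite colength. It fits in an exact sequence
\[
0\to S\to\bar I\oplus\sigma(\bar I)\to\bar I'\to0.
\]
So its preimage $I'\subset R$ has approximation $M\oplus\sigma^*M\cong M\oplus M$. Lemma \ref{lem:basic}(1), Proposition \ref{prop:formula} and Lemma \ref{lem:double} give
\[
0=\delta(I')\equiv4\dim\sEnd(M)+\dim\fa(M)/\fb(M).
\]
Since $\dim\sEnd(M)$ is even by Lemma \ref{lem:duval}, we conclude that $\delta(I)=0$.

\emph{The singularity $\widetilde E_6$.} Take $F$ homogeneous and $\sigma=-1\in\GL_3$. This involution acts freely on $U$ and trivially on the exceptional cubic. By Kahn's theorem $\sigma^*M\cong M$, so $M$ has a $\sigma$-semilinear automorphism $\varphi$. The closure of $\C[\varphi^2]$ in $\End_S(M)$ is a complete semilocal commutative ring, so by Hensel's lemma it contains a square root of $\varphi^2$. Dividing $\varphi$ by it, we may assume $\varphi^2=1$.

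Let $r$ be the rank of $M$. The invariants $M^\varphi$ form a torsion-free module over the normal domain $S^\sigma$. By Bourbaki's theorem \cite[VII, \S4, Th\'eor\`eme 6]{Bou}, it has a free submodule of rank $r-1$ with torsion-free quotient. This quotient is a line bundle on $U/\sigma$, and $U\to U/\sigma$ is \'etale. We thus get an equivariant exact sequence $0\to S^{r-1}\to M\to Q\to0$ in which $Q|_U\cong\det M$ is trivial.

As $Q$ has positive depth, it embeds with finite colength in $H^0(U,Q)\cong S$. Its image is a $\sigma$-stable ideal $\bar I'$, because a semilinear automorphism of $S$ is $\sigma$ followed by multiplication by a unit. The ideals $I$ and $I'$ share the approximation $M$, so $\delta(I)=\delta(I')=0$. (If $I'=R$, then $M$ is free and Proposition \ref{prop:formula} gives $\delta(I)=0$ directly.)
\end{proof}

We turn to $F=xy-z^n$ with $n=2m+1$. The indecomposable MCM modules are $L_0=S$ and
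\[
L_i=(x,z^i),\qquad L_{-i}=(y,z^i),\qquad1\leqslant i\leqslant m.
\]
One has $\Omega L_i\cong L_{-i}$ for $i\neq0$, and $L_i$ has class $i$ in the class group $\Z/n$. For $I\ni F$, write the syzygy module of $\bar I$ as $\bigoplus_jL_{i_j}$. Its determinant is trivial, so
\[
w(I)=\frac1n\sum_ji_j
\]
is an integer.

\begin{proposition}\label{prop:A}
An ideal $I$ containing $xy-z^{2m+1}$ is a counterexample if and only if $w(I)$ is even and nonzero.
\end{proposition}

\begin{proof}
Put $w=w(I)$ and $c=\max|i_j|$. Up to free summands, an approximation of $I$ is $M=\bigoplus L_{-i_j}$. The ring $\sEnd(L_i)$ is the quotient of $S$ by the trace ideal $L_iL_i^{-1}=(x,y,z^{|i|})$. Hence $\fa(M)=(x,y,z^c)$. By the symmetry in Lemma \ref{lem:duval},
\[
\dim\sEnd(M)\equiv\textstyle\sum|i_j|\equiv w\pmod2.
\]

Since $(x,y)\subset\fb(M)\subset\fa(M)$, it remains to decide which $g\in z^c\C[[z]]$ belong to $\fb(M)$. We compute with the cover of $U$ by $\{x\neq0\}$ and $\{y\neq0\}$. The part of $H^1(U,\cO_U)$ fixed by the torus $(t,t^{-1},1)$ is $\C((z))/\C[[z]]$.

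Let $1\leqslant i\leqslant c$, and let $p=z^i+\epsilon\dot p$, where $\dot p\in\C[z]$ has degree less than $i$. Then $p$ divides $z^n+\epsilon g$, because $n>2i$. So the ideals $(x,p)$ and $(y,p)$ of $S_g$ are lifts of $L_i$ and $L_{-i}$. The first is generated by $x$ on one chart and by $p$ on the other, so its transition function is $p$ up to a coboundary. That of the second is $p^{-1}$. In particular, distinct $\dot p$ give distinct lifts. These lifts depend affinely on $\dot p$, and $\dim\Ext^1_S(L_{\pm i},L_{\pm i})=i$ by Lemma \ref{lem:duval}. So they are all the lifts.

By \eqref{eq:diag}, the determinants of the lifts of $M$ are therefore inverse to the line bundles with transition functions $\prod_{i_j\neq0}p_j^{\sgn i_j}$. Dividing by the coboundary $(xy)^w=(z^n+\epsilon g)^w$ leaves $1+\epsilon\theta$, where
\[
\theta=\sum_{i_j\neq0}\sgn(i_j)\,\dot p_j\,z^{-|i_j|}-wgz^{-n}.
\]
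We can achieve $\theta\in\C[[z]]$ if and only if $wg\in z^{n-c}\C[[z]]$. Thus $\fb(M)=\fa(M)$ if $w=0$. If $w\neq0$, then $\dim\fa(M)/\fb(M)=n-2c$ is odd. Proposition \ref{prop:formula} concludes the proof.
\end{proof}

\begin{corollary}\label{cor:examples}
For every $m\geqslant1$ the ideal
\[
I_m=(xy-z^{2m+1})+R^{(m+1,m,1)}_{\geqslant2m+2}
\]
is a counterexample. For $m=1$ it is the ideal \eqref{eq:I1}, of colength $12$, and for $m\geqslant2$ it has colength $4m+7$. Moreover, for every $d\geqslant12$ the ideal
\[
(xy-z^3,\ x^2,\ xz^2,\ z^4,\ yz^3,\ y^2z^2,\ y^3z,\ y^{d-8})
\]
is a counterexample of colength $d$.
\end{corollary}

\begin{proof}
Let $v_1,v_2$ be the valuations of $S$ along $x=z=0$ and $y=z=0$. They take the values $(n,0,1)$ and $(0,n,1)$ on $(x,y,z)$. The monomials $x^az^c$ and $y^bz^c$ form a topological basis of $S$, from which the colengths are read off.

Suppose that $\bar I$ is minimally generated by monomials $u_0,\dots,u_r$, ordered so that $v_1$ decreases. Then $v_2$ increases, and the $u_j$ that divide a given monomial are consecutive. Hence the syzygy module is $\bigoplus_j(u_{j-1})\cap(u_j)$, and its $j$-th summand has class $v_1(u_{j-1})-v_1(u_j)$.

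For $m\geqslant2$ the generators of $\bar I_m$ are $x^2,xz^{m+1},z^{2m+2},yz^{m+2},y^2z^2,y^3$, so the classes are $m,m,m,m,2$. For the last ideal of the statement, which equals $I_1$ when $d=12$, there are six classes equal to $1$. In all cases $w=2$.
\end{proof}

One more family is needed, for triple points. For $q\in\{xy,x^2\}$ and $\lambda\in\C$, consider the ideal of colength $17$
\[
J_{q,\lambda}=(zq,\ z^4,\ x^3,\ y^3,\ x^2y+\lambda xz^3,\ xy^2-\lambda yz^3)+R^{(3,3,2)}_{\geqslant10}.
\]

\begin{proposition}\label{prop:J}
If $\lambda\neq0$, then $J_{q,\lambda}$ is a counterexample.
\end{proposition}

\begin{proof}
The ideals are homogeneous for $\deg x=(3,0)$, $\deg y=(0,3)$, $\deg z=(1,1)$, with Hilbert function independent of $\lambda$. Here $\deg(xyz)=2s$ with $s=(2,2)$. We show in Appendix \ref{app:J} that $T(J_{q,\lambda})_{-s}$ has dimension $3$ for $\lambda=0$ and vanishes for $\lambda\neq0$. As $J_{q,0}$ is monomial, Lemma \ref{lem:basic} applies.
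\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:surfaces}]
One implication is Proposition \ref{prop:good}. For the other, let $F\in\m^2$ be of none of the types \eqref{eq:list}. We change coordinates freely, and use the splitting lemma and the recognition of simple singularities \cite[Section I.2.4]{GLS}.

If the quadratic part of $F$ has rank at least $2$, then $F$ is of type $A_{2m}$, and $F\in I_m$. If it has rank $1$, then $F=x^2+g(y,z)$ with $g\in(y,z)^3$. Since $F$ is not of type $D$ or $E$, we may assume that $g\in(y,z)^4$ or $g\in(y,z^2)^3$. Accordingly, $F\in R^{(2,1,1)}_{\geqslant4}\subset I_1$ or $F\in R^{(3,2,1)}_{\geqslant6}\subset I_2$.

Now let $F\in\m^3$. Its cubic part $F_3$ is singular, since otherwise $F$ is of type $\widetilde E_6$. If $F_3$ is zero or reducible, we may assume that $x$ divides it. Then $F\in x\m^2+\m^4\subset I_1$. If $F_3$ is irreducible, we put its singular point at $[0:0:1]$ and get
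\[
F\equiv zq+\alpha z^4+c_0x^3+c_1x^2y+c_2xy^2+c_3y^3+uxz^3+vyz^3\pmod{R^{(3,3,2)}_{\geqslant10}}
\]
with $q\in\{xy,x^2\}$ and $c_3\neq0$. Fix $\lambda\notin\{0,\pm4\alpha\}$. Then $F\in J_{q,\lambda}$ as soon as
\[
u=\lambda c_1\qquad\text{and}\qquad v=-\lambda c_2.
\]
The substitution $z\mapsto z+ax+by$ adds $(ax+by)(q+4\alpha z^3)$ to the above expression for $F$. If $q=xy$, the two equations can be solved for $a$ and $b$. If $q=x^2$, we first achieve $v=-\lambda c_2$ by a substitution $y\mapsto y+\tau x$, which adds $3\tau c_3$ to $c_2$ and fixes $v$. We then achieve $u=\lambda c_1$ by varying $a$ if $\alpha\neq0$, and by varying $b$ if $\alpha=0$.
\end{proof}

\subsection{Symmetries}

\begin{theorem}\label{thm:groups}
A reductive subgroup $G\subset\GL_3$ preserves a counterexample if and only if it satisfies the conditions \textup{(a)}, \textup{(b)} and \textup{(c)} of the introduction.
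\end{theorem}

Most of the invariant counterexamples come from the following construction. Up to rescaling the variables, the case $(f_1,f_2,f_3)=(x^2,z,y)$ is the ideal of colength $24$ in \cite{JKS}.

\begin{proposition}\label{prop:jac}
Let $f_1,f_2,f_3\in\m$ be any regular sequence, of colength $n>1$ and with Jacobian determinant $\Delta$. Then
\[
I_f=\big((f_1)+(f_2,f_3)^2\big)^2+(\Delta f_1f_2-f_3^3)
\]
is a counterexample of colength $12n$.
\end{proposition}

\begin{proof}
Let $P=\C[u_1,u_2,u_3,t]$, graded by $\Z^3$ with $\deg u_i$ the standard basis and $\deg t=(-1,-1,3)$. We call $2\alpha_1+\alpha_2+\alpha_3$ the weight of a degree $\alpha$. The algebra
\[
\mathcal A=P\big/\big(((u_1)+(u_2,u_3)^2)^2+(tu_1u_2-u_3^3)\big)
\]
is free of rank $12$ over $\C[t]$. Its fibres over $t\neq0$ are isomorphic to $R/I_1$. Its fibre over $0$ is $A_0=R/I_0$, where $I_0=((x)+(y,z)^2)^2+(z^3)$. Put $E^i=\Ext^i_P(\mathcal A,\mathcal A)$. The module $E^1$ is a module of homomorphisms into $\mathcal A$, so it is free over $\C[t]$. Its rank $\rho=\dim T(I_1)$ is odd by Corollary \ref{cor:examples}.

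We claim that the $\C[t]$-torsion $N\subset E^2$ is killed by $u_1,u_2,u_3,t$. Consider a graded summand $\C[t]/(t^e)$ of $E^2$, generated in degree $\beta$. The long exact sequence for multiplication by $t$ gives nonzero classes in $\Ext^2_R(A_0,A_0)_\beta$ and in $T(I_0)_{\beta+e\deg t}$. By \eqref{eq:serre}, $T(I_0)$ is then nonzero in two degrees whose sum is $e\deg t-(1,1,1)$.

Since $z^3\in I_0$, every degree of $T(I_0)$ has third coordinate at most $2$. Hence $3e-1\leqslant4$, that is $e=1$. Every degree of $T(I_0)$ also has weight at least $-2$, by Appendix \ref{app:I0}. The sum above has weight $-4$, so both degrees have weight $-2$. As $t$ has weight $0$, the module $N$ is concentrated in weight $-2$, and the claim follows. If $k=\dim N$, then $\dim T(I_0)=\rho+k$. This number is even because $I_0$ is monomial, so $k$ is odd.

Now apply the flat base change $P\to R[t]$, $u_i\mapsto f_i$, and denote its effect by a tilde. The element $\Delta$ generates the socle of $B=R/(f_1,f_2,f_3)$ \cite{SS}. In particular $\Delta\in\m$, so it acts nilpotently on $\widetilde{\mathcal A}$ and on the $\widetilde E^i$. If $\Delta$ acts nilpotently on a free $\C[t]$-module of finite rank, then $t-\Delta$ is injective on it, with cokernel of dimension equal to the rank. Hence $R/I_f=\widetilde{\mathcal A}/(t-\Delta)$ has length $12n$, and $T(I_f)=\Ext^1_{R[t]}(\widetilde{\mathcal A},R/I_f)$. This gives an exact sequence
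\[
0\to\widetilde E^1/(t-\Delta)\to T(I_f)\to\ker\big(t-\Delta\colon\widetilde E^2\to\widetilde E^2\big)\to0.
\]
The first term has dimension $n\rho$. The last is the kernel of $\Delta$ on $\widetilde N=B^k$, of dimension $k(n-1)$. So $\dim T(I_f)=n\rho+k(n-1)$ is odd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:groups}]
Condition (a) is necessary by Lemma \ref{lem:basic}(1). If (b) fails, then $G$ contains a conjugate of $\SL_2$ or of $\mathrm{SO}_3$. The isotypic components of $R$ under these groups are $\operatorname{Sym}^i\langle x,y\rangle\otimes\C[[z]]$ and $H_i\otimes\C[[x^2+y^2+z^2]]$ respectively, where $H_i$ is the space of harmonic forms of degree $i$. So stable ideals are homogeneous. If $G^0$ is a diagonal torus for which (c) fails, its invariants are the power series in one monomial, and each weight space is generated over them by a monomial. So stable ideals are monomial. In both cases $\delta=0$.

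Conversely, assume (a), (b) and (c), and write $\det=\chi^2$. Diagonalise $G^0$, and let $\Lambda\subset\Z^3$ be the lattice of exponents of the $G^0$-invariant Laurent monomials. By (a), $\Lambda$ contains a vector with three odd entries. It follows that
\begin{equation}\label{eq:mixed}
\Lambda\text{ contains a vector whose entries are nonzero and not all of the same sign.}
\end{equation}
In rank $1$ this is condition (c). In higher rank, $\Lambda$ contains a nonzero vector with sum zero and lies in no coordinate plane, which suffices.

\emph{Case 1: $G^0$ is central.} After reordering the variables, \eqref{eq:mixed} gives $(a_1,a_2,-a_3)\in\Lambda$ with all $a_i>0$. Let $V_i\subset\langle x,y,z\rangle$ be the $G^0$-weight space containing the $i$-th variable. These spaces are $G$-stable, and some of them may coincide. For a form $p\in\operatorname{Sym}^kV_i$, the norm $\mathrm N(p)=\prod_{g\in G/G^0}g(p)$ is defined up to a scalar. It is a semi-invariant with character $\nu_i^k$, where $\nu_i$ is the weight of $V_i$ composed with the transfer $G\to G^0$. Note that $\nu_1^{a_1}\nu_2^{a_2}\nu_3^{-a_3}=1$.

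Let $V$ be a weight space of largest dimension; the other ones are lines. The kernel of $G\to\GL(V)$ acts diagonally and faithfully on these lines. So $\chi$ is the product of the character of a Laurent monomial in the variables outside $V$ and a character $\psi$ of the image $\overline G\subset\GL(V)$.

The character $\psi$ belongs to a nonzero homogeneous rational function in $V$. Indeed, choose $k$ such that $\psi(c)=c^k$ for all scalars $c\in\overline G$. For a homogeneous rational function $\phi$ of degree $k$, form the sum $\sum\psi(g)^{-1}g(\phi)$ over the finite quotient of $\overline G$ by its scalars. It is nonzero for some $\phi$, by the linear independence of field automorphisms.

We can therefore write $\chi=\psi_1\psi_2\psi_3^{-1}$, where $\psi_i$ is the character of a quotient $p_i/p_i'$ of nonzero forms in $V_i$. Among the indices belonging to one weight space, we take $p_i=p_i'=1$ for all but one. For large $k$ and general $\ell_i\in V_i$, put
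\[
f_i=\frac{p_i}{p_i'}\,\mathrm N(p_i')\,\mathrm N(\ell_i)^{ka_i-\deg p_i'}.
\]
In each weight space, one of these forms is nonzero and the others are products of translates of general linear forms. So $f_1,f_2,f_3$ is a regular sequence. Their characters $\chi_i=\psi_i\nu_i^{ka_i}$ satisfy $\chi_1\chi_2\chi_3^{-1}=\chi$. The Jacobian $\Delta$ has character $\chi_1\chi_2\chi_3\chi^{-2}$, so $\Delta f_1f_2$ has character $\chi_3^3$. Hence the counterexample $I_f$ is $G$-stable.

\emph{Case 2: $G^0$ is not central.} Then $G$ permutes the weight spaces non-trivially, so these are the three coordinate lines. If $G$ induced a $3$-cycle, then $G^0$ would contain the diagonal torus of $\SL_3$, contradicting \eqref{eq:mixed}. So $G$ induces a single transposition, say of $x$ and $y$. Taking commutators shows that $G^0$ contains the torus $(t,t^{-1},1)$.

Let $\varepsilon$ be the sign of the permutation, and let $\alpha,\beta$ be the characters of $xy$ and $z$. Then $\det=\varepsilon\alpha\beta$. On the diagonal group $\ker\varepsilon$, the character $\chi$ is given by a Laurent monomial $x^iy^jz^l$. Conjugating $(t,t^{-1},1)$ by the transposition shows that $i=j$. Thus $\chi^2=\alpha^{2i}\beta^{2l}$ on $G$, and so
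\[
\varepsilon=\alpha^a\beta^{-c}\qquad\text{with }a,c\text{ odd}.
\]
We may assume $a,c>0$. If $\dim G^0=2$, then $ac>0$ by \eqref{eq:mixed}, and we can invert the relation. If $\dim G^0=1$, then $\alpha$ and $\beta$ have finite order.

Pull back $J_{xy,1}$ by $(x,y,z)\mapsto(x^{3a},y^{3a},z^c)$. The result is a counterexample by Lemma \ref{lem:basic}(3). It is generated by a set of monomials symmetric in $x,y$, together with
\[
x^{3a}\big((xy)^{3a}+z^{3c}\big)\qquad\text{and}\qquad y^{3a}\big((xy)^{3a}-z^{3c}\big).
\]
Since $(xy)^{3a}/z^{3c}$ has character $\varepsilon$, this ideal is $G$-stable.
\end{proof}

Applying the theorem to finite groups and to diagonal groups gives the following.

\begin{corollary}
A finite subgroup of $\GL_3$ preserves a counterexample if and only if its determinant character is a square. For a grading by an abelian group $\Gamma$ generated by the degrees of $x,y,z$, a homogeneous counterexample exists if and only if $\deg(xyz)\in2\Gamma$ and the lattice of relations among the three degrees is not generated by one vector with positive entries.
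\end{corollary}

\subsection{Comments}
Proposition \ref{prop:formula} shows that $\delta(I)$ depends only on the stable class of a Cohen--Macaulay module. This parallels the invariance of $\dim\mathsf T_{[Z]}\Hilb^dX-3d$ under linkage, proved by Jelisiejew, Ramkumar and Sammartano \cite[Theorem 5.4]{JRS}. The passage between ideals and MCM modules through the sequences \eqref{eq:approx} is classical, see \cite{HK}.

Ramkumar and Sammartano ask whether the parity conjecture holds on a dense open subset of $\Hilb^d\mathbb A^3$ \cite{RS}. Our results do not answer this question. We also do not treat positive characteristic.

\section{Explicit description of the counterexamples of length 12}\label{sec:twelve}

\begin{theorem}\label{thm:twelve}
A subscheme of length at most $12$ violates the parity conjecture if and only if it is a fat point whose ideal is $I_1$ in suitable formal coordinates.
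\end{theorem}

In intrinsic terms, these are the ideals $((\ell)+\m^2)^2+(v)$, where $\ell$ is a nonzero linear form and $v\in\ell\m+\m^3$ defines an $A_2$ singularity. They form the open part of the ten-dimensional family of \cite{GGGL} on which the tangent space has dimension $45$. The proof uses the following minimality property of the ideals $I_m$.

\begin{proposition}\label{prop:minimal}
After possibly exchanging $x$ and $y$, every counterexample containing $xy-z^{2m+1}$ is contained in $I_m$.
\end{proposition}

\begin{proof}
The exchange changes the sign of $w=w(I)$, so by Proposition \ref{prop:A} we may assume $w\geqslant2$. The weights $(m+1,m,1)$ define a valuation $\omega$ of $S$. Consider the exact sequence
\[
0\to\textstyle\bigoplus_{j=1}^rL_{i_j}\to S^{r+1}\to\bar I\to0.
\]
The first map is a matrix whose $j$-th column has entries in $L_{i_j}^{-1}$. For $1\leqslant i\leqslant m$ we have $L_i^{-1}=(1,y/z^i)$ and $L_{-i}^{-1}=(1,x/z^i)$. Hence $\omega$ is non-negative on all entries, and so on the maximal minors $D_0,\dots,D_r$.

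On $U$, the product of the ideals $L_{i_j}$ is generated by $\phi=x^wz^b$, where $b=\sum_{i_j<0}|i_j|$. The sequence is an exact sequence of vector bundles on $U$. Therefore the generators of $\bar I$ agree with the elements $\pm\phi D_k$ up to a common unit on $U$, which is a unit of $S$. It follows that $\omega\geqslant(m+1)w\geqslant2m+2$ on $\bar I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:twelve}]
By Corollary \ref{cor:examples} and the additivity of $\delta$, it suffices to show that a counterexample $I\subset R$ of colength at most $12$ is $I_1$ in suitable coordinates. By Theorem \ref{thm:surfaces} we have $I\subset\m^2$, and no element of $I$ is of one of the types \eqref{eq:list}.

Suppose that some element of $I$ has quadratic part of rank at least $2$. It is then of type $A_{2m}$, so $I\subset I_m$ in suitable coordinates. Comparing colengths gives $m=1$ and $I=I_1$. We exclude the two remaining cases.

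If $I\subset\m^3$, the cubic parts of its elements form a linear system of singular plane cubics. By Bertini's theorem, they have a common component or a common singular point. So they span a space of dimension at most $7$, and $\colen I\geqslant10+3$.

Otherwise the quadratic parts span a line, say $\C x^2$. If $F\in I$ has nonzero quadratic part, then $F_3(0,y,z)$ is a cube, possibly zero, since $F$ is not of type $D$. By continuity this holds for all $F\in I$. A linear space of cubes has dimension at most $1$, so we may assume that all the forms $F_3(0,y,z)$ are multiples of $y^3$. The Hilbert--Samuel function of $A$ then begins with $1,3,5$, followed by a value at least $3$. The bound on the colength forces $I=(x^2,y^3)+x\m^2+\m^4$. This ideal is monomial, a contradiction.
\end{proof}

\appendix
\section{Computational details}\label{app}

\subsection{Details of the proof of Proposition \ref{prop:J}}\label{app:J}
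Let $J=J_{q,\lambda}$ and $A=R/J$. We use the weights $(3,3,2)$, which are the total degrees for the $\Z^2$-grading. The ideal $J$ is generated in weights $8,9,10$, and $A$ vanishes from weight $10$ on. Put $b_1=x^2y+\lambda xz^3$ and $b_2=xy^2-\lambda yz^3$.

A homomorphism $\xi\colon J\to A$ of degree $(-2,-2)$ lowers weights by $4$. For reasons of degree it has the form
\begin{gather*}
\xi(z^4)=\gamma z^2,\qquad\xi(x^3)=\xi(y^3)=0,\qquad\xi(b_1)=\beta_1xz,\qquad\xi(b_2)=\beta_2yz,\\
\xi(x^2z^2)=\mu_0x^2,\qquad\xi(xyz^2)=\mu_1xy+\nu z^3,\qquad\xi(y^2z^2)=\mu_2y^2.
\end{gather*}
Consider the remaining generator $zq$ and the relation $z\cdot zq=z^2q$. For $q=xy$ we get $\xi(zq)=\nu z^2$ and $\mu_1=0$. For $q=x^2$ we get $\xi(zq)=0$ and $\mu_0=0$. It remains to impose compatibility with multiplication by $x,y,z$ in weights $11$, $12$ and $13$.

In weight $11$ the monomials $x^3z$ and $y^3z$ go to $0$, and
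\[
\xi(x^2yz)=(\beta_1-\lambda\gamma)xz^2,\qquad\xi(xy^2z)=(\beta_2+\lambda\gamma)yz^2.
\]
In weight $13$, each of the monomials $x^2yz^2$ and $xy^2z^2$ is a multiple of all three variables. Comparing the three resulting values gives
\begin{equation}\label{eq:13}
\beta_1-\lambda\gamma=\nu-\lambda\mu_1=-\lambda\mu_0,\qquad\beta_2+\lambda\gamma=\nu+\lambda\mu_1=\lambda\mu_2.
\end{equation}
The other monomials of weight $13$ impose nothing. The two conditions in weight $11$, which come from $x\cdot zq$ and $y\cdot zq$, follow from \eqref{eq:13}.

The space of weight $12$ has dimension $9$ and is spanned by $12$ products of a variable and an element of a basis of $J$. The three relations are
\[
xb_1=y\cdot x^3+\lambda z\cdot x^2z^2,\qquad yb_2=x\cdot y^3-\lambda z\cdot y^2z^2,\qquad yb_1-xb_2=2\lambda z\cdot xyz^2.
\]
Equations \eqref{eq:13} determine $\beta_1,\beta_2,\nu$. After eliminating them, the full system is
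\begin{gather*}
\lambda(\mu_0-2\mu_1+\mu_2)=0,\qquad\lambda(\gamma-2\mu_2)=0,\\
\lambda(\gamma-2\mu_0)\,x^2z=0,\qquad\lambda(2\gamma-\mu_0-2\mu_1-\mu_2)\,xyz=0\qquad\text{in }A.
\end{gather*}
For $\lambda=0$, the coefficient $\gamma$ and two of the $\mu_i$ are free, so the dimension is $3$. Let $\lambda\neq0$. If $q=xy$, then $\mu_1=0$ and $x^2z\neq0$ in $A$, so $\mu_0=-\mu_2$ and $\gamma=2\mu_0=2\mu_2$. If $q=x^2$, then $\mu_0=0$ and $xyz\neq0$ in $A$, so $\mu_2=2\mu_1$, $\gamma=4\mu_1$ and $\gamma=2\mu_1$. In both cases $\xi=0$.

\subsection{Details of the proof of Proposition \ref{prop:jac}}\label{app:I0}
Let $I_0=((x)+(y,z)^2)^2+(z^3)$, with the weights $(2,1,1)$. Let $\xi\in T(I_0)$ be homogeneous of weight at most $-3$. We show that $\xi=0$.

For a monomial $a$ of weight $2$, the values $\xi(ay^2),\xi(ayz),\xi(az^2)$ are polynomials of degree at most $1$ in $y,z$. The relations
\[
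z\,\xi(ay^2)=y\,\xi(ayz),\qquad z\,\xi(ayz)=y\,\xi(az^2)
\]
hold in $R$, because $I_0$ has no nonzero element of weight at most $2$. They force $y^2$ to divide $\xi(ay^2)$, so all three values vanish. It follows that $y\,\xi(z^3)=\xi(yz^3)=0$ and $y^2\xi(x^2)=x\,\xi(xy^2)=0$. Both $\xi(z^3)$ and $\xi(x^2)$ have weight at most $1$, and $y^3,y^2z\notin I_0$. Hence they vanish as well.

\end{document}
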